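\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
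\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\curl}{\mathrm{curl}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Passive recovery of a conducting medium]{On the recovery of a conducting medium from the field of an arbitrary unknown current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the permittivity, permeability and conductivity of a body from the field that one unknown interior current produces on a piece of its surface. For a generic smooth strictly convex body, we show that every nonzero measurement determines all three coefficients, among $C^1$ media that are homogeneous and conducting near the surface and satisfy a non-resonance condition. The current may depend on space and time in any way, provided that it has finite duration. Only the known surface is required to be generic, and the statement is false for a ball. If a generic conducting probe is placed nearby, the result extends to bodies of any shape, including lossless ones.
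\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setup}

Let $B\subset\RR^3$ be a bounded smooth domain with connected exterior and outer unit normal $\nu$. A \emph{medium} is a triple $(\epsilon,\mu,\sigma)$ of real $L^\infty$ functions, with $\epsilon,\mu$ bounded below by a positive constant and $\sigma\ge0$, which takes the vacuum values $(\epsilon_0,\mu_0,0)$ outside a bounded set. In the basic problem this set is $B$. A \emph{current} is a real distribution $\mathcal J$ of the time $t$, with values in $L^2(\RR^3)^3$, supported in a compact subset of $B\times[0,\infty)$. An example is the impulsive current $\bJ(x)\delta(t)$. The fields generated by $\mathcal J$ solve
\begin{equation}\label{eq:max}
\begin{cases}
-\epsilon\,\p_t\mathcal E+\nabla\times\mathcal H=\mathcal J+\sigma\mathcal E,\qquad
\mu\,\p_t\mathcal H+\nabla\times\mathcal E=0&\text{in }\RR^3\times\RR,\\
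\mathcal E=\mathcal H=0&\text{for }t<0.
\end{cases}
\end{equation}
Fix a nonempty open set $\Sigma\subset\p B$. The passive measurement is
\[
\Pi_{\mathcal J,\epsilon,\mu,\sigma}=(\nu\times\mathcal E,\nu\times\mathcal H)|_{\Sigma\times\RR}.
\]
A zero measurement says nothing about the medium, so the question is whether
\begin{equation}\label{eq:uniq}
\Pi_{\mathcal J_1,\epsilon_1,\mu_1,\sigma_1}=\Pi_{\mathcal J_2,\epsilon_2,\mu_2,\sigma_2}\not\equiv0
\quad\Longrightarrow\quad(\epsilon_1,\mu_1,\sigma_1)=(\epsilon_2,\mu_2,\sigma_2),
\end{equation}
and how much of the current is then determined.

\subsection{Background and motivation}

The problem was posed by Deng, Liu and Uhlmann \cite{DLU} as a model for electro- and magnetoencephalography, where neither the neuronal current nor the tissue is known. They treated impulsive currents in constant and certain layered media. They assumed that a scalar function formed from the difference of the two currents is harmonic or independent of one variable.

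The acoustic analogue is the joint recovery of sound speed and initial pressure in photoacoustic tomography. Uniqueness is known there for radial speeds \cite{FH}, under harmonicity or invariance assumptions \cite{LU,KM}, for locally ordered speeds \cite{KU}, for inclusions built from balls \cite{KL}, and when the source is a known function of the speed \cite{Mor}. The linearized problem is unstable \cite{SU}. Each of these results restricts the structure of the unknowns, and \cite{Mor} describes the general case as open.

With active measurements much more is known. The impedance map at one frequency determines smooth \cite{OPS}, $C^1$ \cite{CZ} and Lipschitz \cite{Pi} coefficients. For the wave equation a single known and specially designed source can replace the full data \cite{HLO}. Our aim is to obtain the full impedance map from a single source that is unknown and arbitrary.

We use the fact that charge on a conducting surface relaxes at a definite rate, which belongs to the essential spectrum of the Maxwell system (see \cite{ABMW} for the essential spectrum produced by conductivity). The associated surface modes are plasmons, and we describe them by Dirichlet-to-Neumann maps as in \cite{Gr}. The role of strict convexity at the critical contrast is known from \cite{Ola,CPP}. Plasmonic poles have been used to identify inclusions from multifrequency data \cite{AT}, and plasmonic particles have been used as sensors and contrast agents \cite{ARYZ,CGS}. In those works the excitation is known. Generic simplicity and cyclicity for the Neumann--Poincar\'e operator were proved in \cite{AKMP}. Our Proposition~\ref{prop:S} is in the spirit of the results of \cite{CV,SS} that irregular boundaries scatter.

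\subsection{Some remarks}

The main results are Theorems~\ref{th:head}, \ref{th:probe} and \ref{th:ball}. Suppose that the medium equals unknown constants $(\epsilon_c,\mu_c,\sigma_c)$, $\sigma_c>0$, in a layer of unknown thickness under $\p B$. The surface relaxation rate is
\begin{equation}\label{eq:kappa}
\kappa=\frac{\sigma_c}{\epsilon_c+\epsilon_0}.
\end{equation}
We require that the interior does not resonate at this rate. A sufficient condition is
\begin{equation}\label{eq:gap}
\operatorname*{ess\,inf}_B\ \sigma/\epsilon>\kappa .
\end{equation}
This condition is open. It holds whenever $\sigma=c\epsilon$ in $B$ with $c>0$, as in \cite[Assumption 1(i)]{DLU}.

Theorem~\ref{th:head} gives a residual set $\mathfrak G$ of smooth strictly convex bodies such that, for $B\in\mathfrak G$, the implication \eqref{eq:uniq} holds for \emph{all} $C^1$ media of this kind and \emph{all} currents. For bounded measurable media the impedance map is still determined. An impulsive current is determined once its divergence is given, and this last restriction cannot be removed. Theorem~\ref{th:probe} shows that a known conductor $D\in\mathfrak G$ placed outside $B$ removes the assumptions on the shape of $B$ and on the surface layer. It also replaces \eqref{eq:gap} by an upper bound on $\sigma/\epsilon$, which can be as large as one likes. Theorem~\ref{th:ball} shows that \eqref{eq:uniq} fails for smooth media in a ball.

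The idea is as follows. The Laplace transform of a current is entire. If two media with different impedance maps gave the same data, then a certain transfer function of the first medium would be meromorphic at $s=-\kappa$. We show that on a generic surface no nontrivial transfer function is meromorphic there. The reason is that a small corrugation of wavelength $h$ contributes a non-rational function of $(s+\kappa)/h$, whereas all other contributions are rational at that scale, up to negligible errors.

Section~\ref{sec:2} studies the forward problem near $s=-\kappa$. Section~\ref{sec:3} constructs $\mathfrak G$, and Section~\ref{sec:4} contains the recovery results.

\section{Auxiliary results on the forward Maxwell system}\label{sec:2}

\subsection{The reduced Maxwell system}

The causal solution of \eqref{eq:max} is the convolution of the source with a contraction semigroup. For $s>0$ the Laplace transforms $\bE(s),\bH(s)$ lie in $H(\curl;\RR^3)$ and satisfy $\nabla\times\bE=-s\mu\bH$ and
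\begin{equation}\label{eq:red}
\nabla\times\mu^{-1}\nabla\times\bE+a\bE=-s\bJ(s),\qquad a=s(s\epsilon+\sigma).
\end{equation}
Here $\bJ(s)$ is entire, and the frequency is given by $s=-i\omega$. We often use the following form of unique continuation. In a connected region where $a$ and $\mu$ are nonzero constants, source-free solutions are real analytic. They vanish if both tangential traces vanish on an open piece of the boundary, because the extension by zero is again a solution.

Let $B_R=\{|x|<R\}$, where the medium is vacuum and the sources vanish outside $B_{R-1}$. Put $X=H(\curl;B_R)$. The norms of $X$ and $X'$ are both written $\|\cdot\|$. All pairings are bilinear, and ${}^T$ denotes the transpose. Let $\alpha_{lk}(\bE)$ and $\beta_{lk}(\bE)$, $l\ge1$, be the coefficients of the tangential part of $\bE(R\hat x)$ in the orthonormal basis obtained from $\nabla Y_{lk}$ and $\hat x\times\nabla Y_{lk}$, with real spherical harmonics $Y_{lk}$. The exterior problem is represented by the Calder\'on operator (see \cite[Ch.~9]{Mo}), whose form is
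\[
\mathfrak t(\bE,\bF)=\frac R{\mu_0}\sum_{l,k}\Big(\frac{\rho^2}{\delta_l}\,\alpha_{lk}(\bE)\alpha_{lk}(\bF)+\delta_l\,\beta_{lk}(\bE)\beta_{lk}(\bF)\Big),\qquad \rho=sR\sqrt{\epsilon_0\mu_0}.
\]
Here $\delta_l=-(\rho k_l(\rho))'/k_l(\rho)$, and $k_l$ is the decaying modified spherical Bessel function. Each $\delta_l$ is a real rational function, positive for $\rho>0$, and $\delta_l-l\to0$ locally uniformly as $l\to\infty$. Hence the set $Z_R$ consisting of $s=0$ and all zeros and poles of the $\delta_l$ is discrete. The trace theorem gives $\sum(l^{-1}|\alpha_{lk}|^2+l|\beta_{lk}|^2)\le C\|\bE\|^2$. For $s\notin Z_R$ define $\A(s):X\to X'$ by
\[
\la\A\bE,\bF\ra=\int_{B_R}\big(\mu^{-1}\nabla\times\bE\cdot\nabla\times\bF+a\,\bE\cdot\bF\big)+\mathfrak t(\bE,\bF).
\]
This family is holomorphic and symmetric, and it is real for real $s$. For $s>0$, equation \eqref{eq:red} is equivalent to $\A\bE=-s\bJ$.

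We always decompose $\bE\in X$ as
\[
\bE=\bV+\nabla u,\qquad\nabla\cdot\bV=0,\qquad\nu\cdot\bV|_{\p B_R}=0,\qquad\textstyle\int u=0.
\]
Then $\|\bV\|_{H^1}$ is equivalent to $\|\nabla\times\bE\|_{L^2}$. The norm
\[
|\bE|_w=\|\bV\|_{H^{3/4}(B_R)}+\|u\|_{H^{3/4}(B_R)}
\]
is compact on $X$.

\begin{lem}\label{le:fred}
The operator $\A(s)$ is invertible for $s>0$, and for all $s\in\CC\setminus(-\infty,0]$ outside a countable set. For a bounded smooth domain $\Omega$, the corresponding operator on $H_0(\curl;\Omega)$ is Fredholm of index zero whenever $\nabla\cdot a\nabla:H_0^1(\Omega)\to H^{-1}(\Omega)$ is. The impedance map $\Lambda^\Omega(s):\nu\times\bE\mapsto\nu\times\bH$ is meromorphic in $\CC\setminus(-\infty,0]$.
\end{lem}

\begin{proof}
Up to a compact perturbation we may replace $\delta_l$ by $l$ and make $\A$ diagonal with respect to $(\bV,u)$. The block for $\bV$ is then coercive. The coefficients of the block for $u$ lie in the convex cone generated by $s$ and $s^2$. For $s\notin(-\infty,0]$ this block is therefore coercive after a rotation. For $s>0$ the whole form is coercive. Now apply the analytic Fredholm theorem. In $\Omega$ use the Helmholtz decomposition with $u\in H_0^1(\Omega)$ in the same way.
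\end{proof}

\subsection{Representation near a conducting interface}

Let $\mathfrak C$ be the set of smooth convex bodies with positive Gaussian curvature. Through support functions it is an open subset of $C^\infty(\mathbb S^2)$, and hence a Baire space. For $D\in\mathfrak C$ we write $\Gamma=\p D$. The signs $-$ and $+$ refer to the inside and the outside of $D$.

\begin{defn}\label{df:ad}
A medium is \emph{adapted} to $D$ if the following two conditions hold.
\begin{enumerate}
\item[(i)] Near $\Gamma$ it is vacuum outside $D$, and equals constants $(\epsilon_c,\mu_c,\sigma_c)$ with $\sigma_c>0$ inside $D$.
\item[(ii)] With $\kappa$ as in \eqref{eq:kappa}, every $w\in H_0^1(\RR^3\setminus\Gamma)$ satisfies
\begin{equation}\label{eq:NR}
\|w\|_{H^1}\le C\big(\|\nabla\cdot((\sigma-\kappa\epsilon)\nabla w)\|_{H^{-1}(\RR^3\setminus\Gamma)}+\|w\|_{L^2}\big).
\end{equation}
\end{enumerate}
\end{defn}

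Condition (ii) holds if $\sigma-\kappa\epsilon$ has a fixed sign and is bounded away from zero on each side of $\Gamma$. For $D=B$ it thus follows from \eqref{eq:gap}. It also holds for piecewise constant media with disjoint smooth interfaces, if $\sigma-\kappa\epsilon$ does not vanish and its two values at each interface other than $\Gamma$ do not add up to zero \cite{BCC}.

Let $\mathfrak M(D,R,m)$ be the class of adapted media with the following properties:
\begin{itemize}
\item $\epsilon,\mu,\sigma\le m$ and $\epsilon,\mu,\sigma_c\ge1/m$;
\item (i) holds in the collar $U=\{\dist(x,\Gamma)<1/m\}$, and (ii) holds with $C=m$;
\item $U$ and the inhomogeneity lie in $B_{R-1}$, and $\dist(-\kappa,Z_R)\ge1/m$.
\end{itemize}
Every adapted medium lies in such a class for some rational $R$ and all large $m$. In this subsection all constants depend only on $D$, $R$ and $m$.

Near $s=-\kappa$ we use the coordinate $\lambda=1+\epsilon_c/\epsilon_0+\sigma_c/(s\epsilon_0)$, which vanishes at $-\kappa$. In $U$ we then have
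\[
a_+=s^2\epsilon_0,\qquad a_-=(\lambda-1)a_+ .
\]
We write $\A=\A(\lambda)=\sum\A_j\lambda^j$. This series converges, with uniform bounds, in a fixed disc.

Let $\Pc\varphi$ be the harmonic extension of $\varphi$ from $\Gamma$ to both sides, decaying at infinity. Put $N_\pm\varphi=\mp\p_\nu\Pc\varphi|_\pm$. These are nonnegative pseudodifferential operators with principal symbol $|\xi|$. By \cite[Ch.~12, App.~C]{Ta}, the difference $Q=N_+-N_-$ has order zero and principal symbol
\[
q(x,\xi)=\operatorname{tr}\mathrm{II}-\mathrm{II}(\xi,\xi)/|\xi|^2 .
\]
This is the normal curvature of $\Gamma$ in the direction orthogonal to $\xi$, so $q>0$. Choose a real symmetric smoothing operator $K$ with $Q+K\ge c>0$, and set $L_\lambda=Q+K+\lambda N_-$. Write $\|\cdot\|_\tau$ for the norm of $H^\tau(\Gamma)$. Then $L_\lambda$ is invertible, and
\begin{equation}\label{eq:L}
\|L_\lambda^{-1}\varphi\|_\tau+\lambda\|L_\lambda^{-1}\varphi\|_{\tau+1}\le C_\tau\|\varphi\|_\tau,\qquad0\le\lambda\le1,\quad\tau\in\RR.
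\end{equation}
Indeed, the first term is bounded for $\tau=0$ by positivity, for $\tau>0$ by G\aa rding's inequality in $H^\tau$ and interpolation, and for $\tau<0$ by duality. The bound for the second term follows from the ellipticity of $N_-$.

Fix a real $\zeta\in C_c^\infty(U)$ equal to $1$ near $\Gamma$, and define $\G:H^{1/2}(\Gamma)\to X$ by $\G\varphi=\nabla(\zeta\Pc\varphi)$. Green's formula on each side of $\Gamma$ gives
\begin{equation}\label{eq:green}
\int_\pm\bE\cdot\G\varphi=\la N_\pm u\mp\nu\cdot\bV+\Sc_\pm u,\varphi\ra_\Gamma .
\end{equation}
The operators $\Sc_\pm:L^2(B_R)\to C^\infty(\Gamma)$ are continuous, because $\Delta(\zeta\Pc\varphi)$ is computed off $\Gamma$ and vanishes near $\Gamma$. It follows that
\begin{equation}\label{eq:bdry}
\G^T\A\bE=a_+\big(L_\lambda u+(\lambda-2)\,\nu\cdot\bV+\Sc u\big)\quad\text{on }\Gamma,
\end{equation}
where $\|\Sc u\|_\tau\le C_\tau(\|u\|_{L^2(B_R)}+\|u\|_{-1/2})$ for all $\tau$. The normalization of $u$ plays no role in these two identities.

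\begin{lem}\label{le:apriori}
There are $\lambda_0>0$ and real smooth fields $e_1,\dots,e_r$ on $\overline{B_R}$ with the following property. Put $\pi\bE=(\int e_k\cdot\bE)_{k=1}^r$. Then for $0\le\lambda\le\lambda_0$ and $\bE\in X$,
\begin{align}
\|\bE\|&\le C\big(\|\A\bE\|+\|\G^T\A\bE\|_{1/2}+|\pi\bE|\big),\label{eq:ap1}\\
\|\bE\|^2&\le C\big(|\la\A_1\bE,\overline{\bE}\ra|+\|\A_0\bE\|^2+|\pi\bE|^2\big).\label{eq:ap2}
\end{align}
\end{lem}

\begin{proof}
Put $\Theta^2=\|\bE\|(\|\A\bE\|+|\bE|_w)$, so that $\|\A\bE\|+|\bE|_w\le C\Theta$. We first show that
\begin{equation}\label{eq:theta}
\|\bE-\G(u|_\Gamma)\|\le C\Theta .
\end{equation}
All but finitely many $\delta_l$ are positive, and $\beta_{lk}(\nabla u)=0$. Hence
\[
\operatorname{Re}\mathfrak t(\bE,\overline\bV)\ge-C\Theta^2,\qquad\operatorname{Re}\mathfrak t(\bE,\nabla\bar u)\ge-C\Theta^2.
\]
Testing $\A\bE$ with $\overline\bV$ gives $\|\bV\|_{H^1}\le C\Theta$. Let $\zeta_1$ be a real cutoff equal to $1$ near $\p B_R$ and to $0$ in $B_{R-1}$. Testing with $\nabla(\zeta_1^2\bar u)$ gives $\|\zeta_1u\|_{H^1}\le C\Theta$. The function $w=(1-\zeta_1)u-\zeta\Pc(u|_\Gamma)$ lies in $H_0^1(\RR^3\setminus\Gamma)$. For $v\in C_c^\infty(B_R\setminus\Gamma)$ we have
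\[
\int a\nabla w\cdot\nabla v=\la\A\bE,\nabla v\ra-\int a\big(\bV+\nabla(\zeta_1u)\big)\cdot\nabla v+\int av\,\Delta\big(\zeta\Pc(u|_\Gamma)\big),
\]
and the right side is $O(\Theta\|v\|_{H^1})$. Since $a=-\kappa(\sigma-\kappa\epsilon)+O(\lambda)$, estimate \eqref{eq:NR} gives $\|w\|_{H^1}\le C\Theta$ for small $\lambda$. This proves \eqref{eq:theta}.

By \eqref{eq:bdry} and \eqref{eq:L}, $\|u\|_{1/2}\le C(\|\G^T\A\bE\|_{1/2}+\Theta)$. Together with \eqref{eq:theta} and Young's inequality, this gives \eqref{eq:ap1} with $|\bE|_w$ in place of $|\pi\bE|$. Next, \eqref{eq:green} shows that
\[
\la\A_1\G\varphi,\G\bar\varphi\ra=a_+\la N_-\varphi,\bar\varphi\ra+O(\|\varphi\|_0^2).
\]
Take $\varphi=u|_\Gamma$ and use \eqref{eq:theta} at $\lambda=0$. We obtain $\|\bE\|^2\le C(|\la\A_1\bE,\overline\bE\ra|+\|\bE\|\Theta)$, which gives \eqref{eq:ap2} with $|\bE|_w$ in place of $|\pi\bE|$.

Finally, take $e_1,e_2,\dots$ dense among the real fields in $L^2$. By compactness, for each $\delta>0$ there is $r$ with $|\bE|_w\le\delta\|\bE\|+r|\pi\bE|$. A small $\delta$ yields both estimates.
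\end{proof}

We call a field \emph{piecewise smooth} if it is smooth up to $\Gamma$ from either side. We need the div--curl estimate of \cite{We} in the following form. Let $b$ be a nonzero constant on each side of $\Gamma$, with $b_-/b_+\notin(-\infty,0]$, and let $\bF\in L^2_{loc}$. Then, locally and with estimates,
\begin{equation}\label{eq:DC}
\nabla\times\bF,\ \nabla\cdot(b\bF)\ \text{piecewise }H^k\quad\Longrightarrow\quad\bF\ \text{piecewise }H^{k+1}.
\end{equation}
Complex $b$ cause no difficulty. After a cutoff, $\bF-\nabla\times(-\Delta)^{-1}\nabla\times\bF$ is the gradient of a solution of a coercive scalar transmission problem, to which \cite[Thm.~4.20]{Mc} applies.

\begin{lem}\label{le:reg}
Let $0\le\lambda\le\lambda_0$, and let $\bE\in H(\curl;U)$ solve $\nabla\times\mu^{-1}\nabla\times\bE+a\bE=f$ in $U$ with $f$ piecewise smooth. Then $\bE$ is piecewise smooth. On compact subsets of $U$ each derivative of $\bE$ is bounded, uniformly in $\lambda$, in terms of $\|\bE\|_{H(\curl;U)}$ and finitely many derivatives of $f$.
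\end{lem}

\begin{proof}
Away from $\Gamma$ this is interior regularity. Multiply $\bE$ by a cutoff equal to $1$ near $\supp\zeta$. Then \eqref{eq:bdry} applies, and its left side $\G^Tf$ is smooth, by an integration by parts. Suppose that $\bE$ is piecewise $H^k$ near $\Gamma$. Apply \eqref{eq:DC} first to $\mu^{-1}\nabla\times\bE$ with $b=\mu$, and then to $\bV$ with $b=1$. It shows that $\bV$ is piecewise $H^{k+2}$. By \eqref{eq:bdry} and \eqref{eq:L}, $u|_\Gamma\in H^{k+3/2}(\Gamma)$. Since $a\Delta u=\nabla\cdot f$ on each side, $u$ is piecewise $H^{k+2}$. Thus $\bE$ is piecewise $H^{k+1}$, and the lemma follows by induction.
\end{proof}

Set $\tA=\A+i\pi^T\pi$. This operator has no resonance at $\lambda=0$, in the following sense.

\begin{lem}\label{le:inv}
For $0<\lambda\le\lambda_0$ the operator $\tA$ is invertible, and
\begin{equation}\label{eq:param}
\big\|\tA^{-1}-a_+^{-1}\G L_\lambda^{-1}\G^T\big\|_{X'\to X}\le C.
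\end{equation}
Let $f$ be one of the $e_k$, or a holomorphic $X'$-valued function bounded by $m$ for $|\lambda|<1/m$ and vanishing in $U$. After decreasing $\lambda_0$, each derivative $\p_\lambda^j(\tA^{-1}f)$ is bounded in $X$ and uniformly piecewise smooth in $U$, for $0<\lambda\le\lambda_0$.
\end{lem}

\begin{proof}
Since $\A$ is real and symmetric, $|\pi\bE|^2=\operatorname{Im}\la\tA\bE,\overline\bE\ra$. So \eqref{eq:ap1} gives
\begin{equation}\label{eq:ap3}
\|\bE\|\le C\big(\|\tA\bE\|+\|\G^T\tA\bE\|_{1/2}\big).
\end{equation}
Given $\bE\in X$, put $g=\tA\bE$ and $\varphi=a_+^{-1}L_\lambda^{-1}\G^Tg$. By \eqref{eq:L},
\[
\|\varphi\|_{-1/2}+\|L_\lambda\varphi\|_{-1/2}+\lambda\|\varphi\|_{1/2}\le C\|g\|.
\]
For $\bF=\bV'+\nabla u'\in X$, symmetry and \eqref{eq:bdry} give
\[
\la\A\G\varphi,\bF\ra=a_+\la L_\lambda\varphi,u'\ra+a_+\la\varphi,(\lambda-2)\nu\cdot\bV'+\Sc u'\ra=O(\|g\|\,\|\bF\|).
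\]
Also $|\pi\G\varphi|\le C\|g\|$, since each $\G^Te_k$ is smooth. Thus $\|\tA\G\varphi\|\le C\|g\|$. Moreover $\G^T\A\G\varphi=\G^Tg+a_+\Sc(\zeta\Pc\varphi)$, and $\|\zeta\Pc\varphi\|_{L^2}\le C\|\varphi\|_{-1/2}$. Hence $\|\G^T(g-\tA\G\varphi)\|_{1/2}\le C\|g\|$. Applying \eqref{eq:ap3} to $\bE-\G\varphi$, we find $\|\bE-\G\varphi\|\le C\|g\|$. So $\tA$ is bounded below. Being symmetric, it is invertible, and \eqref{eq:param} holds.

For the last assertion, differentiate $\tA\bE=f$ in $\lambda$. In $U$ the derivatives of $\A$ act as multiplication by piecewise constants. Induction on $j$, using \eqref{eq:ap3} and Lemma~\ref{le:reg}, gives the bounds.
\end{proof}

Put $\W=\tA^{-1}\pi^T:\CC^r\to X$, and let $M=I-i\pi\W$. This is a symmetric matrix, and $\A\W=\pi^TM$. The operator $\A$ is invertible exactly when $M$ is. In that case
\begin{equation}\label{eq:grushin}
\A^{-1}=\tA^{-1}+i\,\W M^{-1}\W^T,\qquad M^{-1}=I+i\pi\A^{-1}\pi^T.
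\end{equation}

\subsection{Asymptotic expansions}

By a \emph{source} we mean a germ $f(\lambda)$ of a holomorphic $X'$-valued function at $\lambda=0$ which is real for real $\lambda$ and vanishes in a fixed collar $U$ of $\Gamma$. We call $f$ \emph{visible} if $\A(\lambda)^{-1}f(\lambda)$ is nonzero in $U$ for a sequence $\lambda\downarrow0$. By analyticity this does not depend on the width of $U$.

\begin{prop}\label{prop:exp}
Let the medium be adapted to $D\in\mathfrak C$.
\begin{enumerate}
\item[(i)] There is $k_0$ such that $\A(\lambda)$ is invertible and $\|\A(\lambda)^{-1}\|\le\lambda^{-k_0}$ for small $\lambda>0$.
\item[(ii)] If $f$ is a visible source, there is $k\in\mathbb Z$ such that
\[
\A(\lambda)^{-1}f(\lambda)=\lambda^k(\bE_0+O(\lambda))\quad\text{in }H(\curl;U)\text{ as }\lambda\downarrow0.
\]
Here $\bE_0\ne0$ is a real piecewise smooth solution of the homogeneous equation in $U$ at $\lambda=0$.
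\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{le:inv}, $\W$ and $M$ are smooth up to $\lambda=0$. We use the same letters for their formal Taylor series. By \eqref{eq:grushin} it suffices to show that $\det M\ne0$ in $\CC[[\lambda]]$.

Suppose instead that the kernel $\mathcal N$ of $M$ has rank $r'\ge1$. By the Smith normal form, the constant terms of the elements of $\mathcal N$ form a space $\mathcal N_0$ of dimension $r'$. Moreover there are $r-r'$ independent vectors $v_i$ and series $y_i$ with $My_i=\lambda^{k_i}(v_i+O(\lambda))$. Since $M$ is symmetric, $\mathcal N_0$ is the annihilator of the $v_i$. Choose a linear map $\ell:\CC^r\to\CC^{r'}$ that is bijective on $\mathcal N_0$. Then $\ell$ maps $\mathcal N$ onto $\CC[[\lambda]]^{r'}$, so there is $y\in\mathcal N$ for which $\ell y$ is a nonzero constant. The formal series $\bE=\W y=\sum\bE_j\lambda^j$ satisfies $\A\bE=0$ and $i\pi\bE=y$. We show that it converges.

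Let $\bW_i$ be the Taylor polynomial of degree $k_i$ of $\W y_i$. Then $\A\bW_i=\lambda^{k_i}Y_i$, where $Y_i$ is holomorphic and $Y_i(0)=\pi^Tv_i$. By symmetry $\la Y_i,\bE\ra=0$. Choose $C_0$ so that the $k$-th Taylor coefficients of $\A$ and of the $Y_i$ are $O(C_0^k)$, and put
\[
S_j=\sum_{k=1}^jC_0^k\|\bE_{j-k}\|,\qquad j\ge1.
\]
Comparing coefficients, we get $\|\A_0\bE_j\|\le CS_j$, $|v_i\cdot\pi\bE_j|\le CS_j$ and $\ell\pi\bE_j=0$. The last two relations give $|\pi\bE_j|\le CS_j$.

The $\A_k$ are real, so $\overline\bE=\sum\overline{\bE_j}\lambda^j$ is also a formal solution. Therefore
\[
\Big\la\frac{\A(\lambda)-\A(\lambda')}{\lambda-\lambda'}\,\bE(\lambda),\overline\bE(\lambda')\Big\ra=0\quad\text{in }\CC[[\lambda,\lambda']].
\]
The coefficient of $(\lambda\lambda')^j$ is $\sum_{k,l=0}^j\la\A_{k+l+1}\bE_{j-k},\overline{\bE_{j-l}}\ra$. Hence
\[
|\la\A_1\bE_j,\overline{\bE_j}\ra|\le C(\|\bE_j\|S_j+S_j^2).
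\]
Now \eqref{eq:ap2} gives $\|\bE_j\|\le CS_j$, so $\|\bE_j\|$ grows at most geometrically. Thus $\A(\lambda)$ has a nontrivial kernel for all small complex $\lambda$, which contradicts Lemma~\ref{le:fred}.

(ii) By (i) and \eqref{eq:grushin}, $\A^{-1}f$ has an asymptotic Laurent expansion in $X$. Its coefficients are real, and it solves $\A\bE=f$ formally. If some coefficient is nonzero in $U$, the first such coefficient serves as $\bE_0$, and Lemma~\ref{le:reg} shows that it is piecewise smooth.

Suppose that all coefficients lie in $X_c=\{\bE\in X:\bE|_U=0\}$. Write $X_c=X_1\oplus X_2$, where $X_1=X_c\cap\ker\pi$ and $\dim X_2<\infty$. On $X_c$ we have $\G^T\A=0$, so $\A_0$ is bounded below on $X_1$ by \eqref{eq:ap1}. Hence $\A|_{X_1}$ has a holomorphic left inverse $\mathcal R$ near $\lambda=0$. For $\bF_j\in X_j$, the equation $\A(\bF_1+\bF_2)=f$ is equivalent to
\[
\bF_1=\mathcal R(f-\A\bF_2),\qquad(I-\A\mathcal R)(f-\A\bF_2)=0.
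\]
The second equation is a linear system for the finitely many coordinates of $\bF_2$, over the field of meromorphic germs. It is solvable over the larger field of formal Laurent series, and therefore over the field of germs. So $\A^{-1}f\in X_c$ for small $\lambda>0$, and $f$ is not visible.
\end{proof}

\section{Auxiliary results on generic interfaces}\label{sec:3}

\subsection{Corrugations}\label{sec:corr}

We shall prove that certain sets $\mathfrak E\subset\mathfrak C$ are nowhere dense, always in the following way. If $\mathfrak E$ is not nowhere dense, pick $D\in\mathfrak E$ such that $\mathfrak E$ is dense in a neighborhood of $D$. Let $\chi,\psi\in C^\infty(\Gamma)$ be real, with $\xi:=\nabla_\Gamma\psi\ne0$ on $\supp\chi$. Put
\[
\phi=\chi\cos(\psi/h),\qquad\eta=h^n .
\]
For every sufficiently large $n$ and all small $h>0$, there is $D_h\in\mathfrak E$ whose boundary is the normal graph over $\Gamma$ of $\eta\phi+r_h$, with $\|r_h\|_{C^1}\le\eta^2$.

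Let $\beta\in C_c^\infty(-1,1)$ be real and equal to $1$ near $0$. For $x\in\Gamma$ and $|d|\le h$ set
\[
\Phi(x+d\nu)=x+\big(d+(\eta\phi+r_h)\beta(d/h)\big)\nu,\qquad\theta(x+d\nu)=\phi\,\beta(d/h)\,\nu .
\]
Outside this layer put $\Phi=\mathrm{id}$ and $\theta=0$. Then $\Phi$ is a diffeomorphism taking $D$ to $D_h$. We pull fields back by $\Phi^*\bE=(\Phi')^T\,\bE\circ\Phi$, and we compose the coefficients with $\Phi$. The Maxwell form for $D_h$ then becomes the form for $D$ plus
\[
\la\T\bE,\bF\ra=\int\mu^{-1}(G^{-1}-I)\nabla\times\bE\cdot\nabla\times\bF+a(G-I)\bE\cdot\bF,
\]
where $G=\det\Phi'\,(\Phi')^{-1}(\Phi')^{-T}$. We have
\[
G=I+\eta G_1+O(\eta^2h^{-2}),\qquad G_1=(\nabla\cdot\theta)I-\theta'-\theta'^T=O(h^{-1}).
\]
Accordingly $\T=\eta\T_1+O(\eta^2h^{-2})$, where $\T_1$ is obtained by replacing $G^{\pm1}-I$ with $\pm G_1$. All these coefficients are supported in the layer $|d|\le h$.

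Below, $\bE_T$ is the tangential trace of $\bE$ on $\Gamma$, and $E_\nu$ is its \emph{exterior} normal trace. The constants $a_\pm$ and $\mu_\pm$ may be complex.

\begin{lem}\label{le:corr}
Let $\bE,\bF$ be uniformly piecewise smooth near $\supp\chi$, and suppose that $\bE\in H(\curl)$ and $\nabla\cdot(a\bE)=0$ there. Then $\|\T_1\bE\|\le Ch^{-1/2}$, $\la\T_1\bE,\bF\ra=O(h^\infty)$, and
\begin{equation}\label{eq:charge}
\G^T\T_1\bE=-\frac{\chi}{2h}\sum_\pm e^{\pm i\psi/h}\big(\pm i(a_--a_+)\,\xi\cdot\bE_T+2a_+|\xi|E_\nu\big)+O_{H^{-1/2}}(h^{1/2}).
\end{equation}
\end{lem}

\begin{proof}
The first bound holds because $G_1=O(h^{-1})$ lives in a layer of volume $O(h)$. The second follows by integrating by parts along $\Gamma$ for each fixed $d$.

On each side of $\Gamma$ in the layer, the fields $\bE$ and $\bW=\G\varphi$ are divergence free, and $\nabla\times\bW=0$. Hence
\[
G_1\bE\cdot\bW=\nabla\cdot\big((\bE\cdot\bW)\theta-(\theta\cdot\bW)\bE-(\theta\cdot\bE)\bW\big)-\theta\cdot\big(\bW\times(\nabla\times\bE)\big).
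\]
Multiply by $a$ and integrate. The last term contributes $O(h^{1/2}\|\varphi\|_{1/2})$. Since $a\,\nu\cdot\bE$ is continuous across $\Gamma$, the first term contributes
\[
\int_\Gamma\phi\,\big((a_--a_+)\bE_T\cdot\nabla_\Gamma\varphi-a_+E_\nu(N_-+N_+)\varphi\big).
\]
Thus, up to $O_{H^{-1/2}}(h^{1/2})$,
\[
\G^T\T_1\bE=-(a_--a_+)\nabla_\Gamma\cdot(\phi\bE_T)-a_+(N_-+N_+)(\phi E_\nu).
\]
To leading order, a pseudodifferential operator acts on $e^{\pm i\psi/h}b$ as multiplication by its principal symbol at $(x,\pm\xi/h)$. The remainder has the same form and one more power of $h$. Since $\|e^{\pm i\psi/h}b\|_{-1/2}=O(h^{1/2})$ for bounded families of smooth amplitudes $b$ supported in $\supp\chi$, we obtain \eqref{eq:charge}.
\end{proof}

\subsection{Local rigidity of the transmission problem}

Consider, in a ball $O$ that meets $\Gamma$, the system
\begin{equation}\label{eq:loc}
\nabla\times\bE=-\mu\bH,\qquad\nabla\times\bH=a\bE,\qquad\bE,\bH\in L^2(O)^3,
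\end{equation}
where $a$ and $\mu$ are nonzero complex constants on each side of $\Gamma$. Call the constants \emph{elliptic} if $a_-/a_+$ and $\mu_-/\mu_+$ lie outside $(-\infty,0]$. In that case the solutions are piecewise smooth, by \eqref{eq:DC}.

\begin{prop}\label{prop:S}
There is a residual set $\mathfrak G_1\subset\mathfrak C$ such that the following hold for $D\in\mathfrak G_1$ and every $O$.
\begin{enumerate}
\item[(i)] Let $(\bE_j,\bH_j)$, $j=1,2$, solve \eqref{eq:loc} with elliptic constants $(a_j,\mu_j)$. Suppose that the fields and the constants agree outside $D$. If $\nu\times\bE_1\not\equiv0$ on $\Gamma\cap O$, then $a_1=a_2$. If $\nu\times\bH_1\not\equiv0$ on $\Gamma\cap O$, then $\mu_1=\mu_2$.
\item[(ii)] If $(\bE,\bH)$ solves \eqref{eq:loc} with real constants and $\nu\times\bE=0$ on $\Gamma\cap O$, then $\nu\times\bH=0$ on $\Gamma\cap O$.
\end{enumerate}
\end{prop}

\begin{proof}
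Part (ii) follows from (i). Indeed, inside $D$ replace $(\bE,a,\mu)$ by $(z\bE,a/z,z\mu)$, and keep $\bH$. The result still solves \eqref{eq:loc}, because $\nu\times\bE=0$. Its constants are elliptic if $z$ is not real. Now compare two non-real values of $z$.

The substitution $(\bE,\bH,a,\mu)\mapsto(\bH,-\bE,\mu,a)$ preserves \eqref{eq:loc}. So it suffices to prove the first statement of (i).

\smallskip\noindent\emph{Step 1: the exceptional sets.}
Let the constants range over a compact set of elliptic values. If $O$ is small, the form $\int_O\mu^{-1}\nabla\times\bE\cdot\nabla\times\bF+a\bE\cdot\bF$ is invertible on $H_0(\curl;O)$, with a bound independent of the interface. To see this, write $\bE=\bV+\nabla u$ with $u\in H_0^1(O)$ and $\nabla\cdot\bV=0$. Test with $e^{i\alpha}\overline\bV+e^{i\alpha'}\nabla\bar u$ for suitable angles, and use $\|\bV\|_{L^2}\le C\operatorname{diam}(O)\|\nabla\times\bV\|_{L^2}$.

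Suppose that the statement fails for $D$. Shrink the ball around a point where $\nu\times\bE_1\ne0$, and multiply the solutions by a constant. Then $D$ lies in one of countably many sets $\mathfrak E$, each defined by the existence of such a pair of solutions with the following properties:
\begin{itemize}
\item the constants lie in a given compact set of elliptic values on which $a_1\ne a_2$;
\item $O$ is a given rational ball meeting $\Gamma$, small in the above sense;
\item the solutions exist in the concentric ball $2O$, with $\|\bE_j\|_{H(\curl;2O)}\le m$;
\item $|\bE_1-p|\le\delta$ in $O\setminus\overline D$, and $\operatorname{Re}(v\cdot e_T)\ge1$ on $\Gamma\cap O$ whenever $|v-p|\le\delta$.
\end{itemize}
Here $m$, $\delta>0$, $p\in\CC^3$ and $e\in\RR^3$ are given and rational.

\smallskip\noindent\emph{Step 2: each $\mathfrak E$ is nowhere dense.}
If not, use Section~\ref{sec:corr} with $\psi=e\cdot x$, a nonzero $\chi\in C_c^\infty(\Gamma\cap O)$, and $n\ge4$. Let $\bE_j$ be the solutions belonging to $D_h$. Let $\bE_j^0$ solve the equation for $D$ in $O$, with the same constants and with the same tangential trace on $\p O$ as $\Phi^*\bE_j$. The fields $\bE_j^0$ are bounded in $H(\curl;O)$, and hence uniformly piecewise smooth near $\supp\chi$. By Lemma~\ref{le:corr}, $\bZ_j=\Phi^*\bE_j-\bE_j^0\in H_0(\curl;O)$ has norm $O(\eta h^{-1/2})$. In particular, on $\supp\chi$ the exterior traces of $\bE_1^0$ and $\bE_2^0$ differ by $o(1)$, and they lie within $\delta+o(1)$ of $p$.

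Put $\varphi=\chi\sin(\psi/h)$ and $w=\zeta'\Pc\varphi$, where $\zeta'\in C_c^\infty(O)$ equals $1$ near $\supp\chi$. Away from $\supp\chi$ the function $\Pc\varphi$ and its derivatives are $O(h^\infty)$, so $\nabla w=\G\varphi+O_{L^2}(h^\infty)$. Let $I_j^\pm=\int_\pm\bZ_j\cdot\nabla w$. Testing the pulled-back equation with $\nabla w$ and using \eqref{eq:charge}, we get
\[
a_{j,-}I_j^-+a_+I_j^+=-\frac\eta{2h}(a_{j,-}-a_+)\int_\Gamma\chi^2\,\xi\cdot\bE^0_{j,T}+O(\eta).
\]
Apply \eqref{eq:green} to $\bZ_j$, extended by zero. Since $Q$ has order zero, it gives
\[
|I_j^+-I_j^-|\le C\|\bZ_j\|\,\|\varphi\|_{-1/2}+O(h^\infty)=O(\eta).
\]
Hence
\[
I_j^+=-\frac\eta{2h}\,\frac{a_{j,-}-a_+}{a_{j,-}+a_+}\int_\Gamma\chi^2\,\xi\cdot\bE^0_{j,T}+O(\eta).
\]
On the other hand, $\Phi^*\bE_1=\Phi^*\bE_2$ outside $D$, and $\int_+\bE_j^0\cdot\nabla w=-\int_\Gamma\varphi E^0_{j,\nu}=O(h^\infty)$. So $I_1^+-I_2^+=O(h^\infty)$. The two integrals over $\Gamma$ differ by $o(1)$ and stay away from zero. Therefore the two quotients $(a_{j,-}-a_+)/(a_{j,-}+a_+)$ differ by $o(1)$. This is impossible on a compact set where $a_1\ne a_2$.
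\end{proof}

\subsection{Transfer functions are never meromorphic}

The next result is the key to the recovery theorems.

\begin{prop}\label{prop:T}
There is a residual set $\mathfrak G\subset\mathfrak G_1$ with the following property. Let $D\in\mathfrak G$, let the medium be adapted to $D$, and let $f,g$ be visible sources. Then
\[
F(\lambda)=\la\A(\lambda)^{-1}f(\lambda),g(\lambda)\ra,\qquad0<\lambda\ll1,
\]
is not the restriction of a function meromorphic near $\lambda=0$.
\end{prop}

\begin{proof}
\emph{Step 1: the exceptional sets.}
Suppose that the statement fails for some $D\in\mathfrak G_1$. After multiplying $f$ by a power of $\lambda$, we may assume that $F$ is holomorphic at $0$. Let $\lambda^k\bE_0$ and $\lambda^{k'}\bE_0'$ be the leading terms of $\A^{-1}f$ and $\A^{-1}g$ given by Proposition~\ref{prop:exp}. By Proposition~\ref{prop:S}(ii) and unique continuation, neither tangential trace vanishes on an open subset of $\Gamma$. So both are nonzero at some point $x_0\in\Gamma$.

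For $x\in\Gamma$, a tangent vector $\xi$ and $v,v'\in\RR^3$, put
\[
\mathfrak w(x,\xi;v,v')=(\xi\cdot v)(\xi\cdot v')+|\xi|^2(\nu\cdot v)(\nu\cdot v').
\]
Let $v,v'$ be the exterior traces of $\bE_0,\bE_0'$ at $x_0$. Then $\mathfrak w\ne0$ for some $\xi$. Indeed, if $(\nu\cdot v)(\nu\cdot v')\ne0$, take $\xi\perp v$. Otherwise take $\xi$ orthogonal to neither $v$ nor $v'$.

It follows that $D$ lies in one of countably many sets $\mathfrak E$. They are indexed by integers $m,k,k'$, rational $R,\delta>0$, rational $p,p',e\in\RR^3$ and a rational ball $O$. Each is defined by the existence of a medium and of sources such that:
\begin{enumerate}
\item[(a)] the medium lies in $\mathfrak M(D,R,m)$, and $f,g$ vanish in the collar $U$;
\item[(b)] $f$, $g$ and $F$ extend holomorphically to $|\lambda|<1/m$ and are bounded there by $m$;
\item[(c)] $\|\A(\lambda)^{-1}\|\le\lambda^{-m}$ for $0<\lambda<1/m$;
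\item[(d)] for these $\lambda$, $\|\lambda^{-k}\A^{-1}f-\bE_0\|_{H(\curl;U)}\le m\lambda$, where $\|\bE_0\|_{H(\curl;U)}\le m$ and $|\bE_0-p|\le\delta$ in $O\setminus\overline D$; the same holds for $g$, with $k'$, $\bE_0'$ and $p'$;
\item[(e)] $O\subset U$ meets $\Gamma$, and $\mathfrak w(x,e_T;v,v')\ne0$ for $x\in\Gamma\cap O$, $|v-p|\le\delta$ and $|v'-p'|\le\delta$.
\end{enumerate}
We show that each $\mathfrak E$ is nowhere dense. If not, use Section~\ref{sec:corr} with $\chi\in C_c^\infty(\Gamma\cap O)$ such that $\{\chi\ne0\}$ is nonempty and connected. Take $\psi=e\cdot x$ or $\psi=\exp(e\cdot x)$. In both cases $\xi$ is a positive multiple of $e_T\ne0$. For at least one of the two choices, $q(x,\xi)/|\xi|$ is not constant on $\{\chi\ne0\}$, and we make that choice. The exponent $n$ is taken large in terms of $m$, $k$ and $k'$.

\smallskip\noindent\emph{Step 2: the effect of the corrugation.}
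From now on $f$, $g$ and $F$ are those belonging to $D_h$, and so they depend on $h$. Compose the medium of $D_h$ with $\Phi$. For small $h$ the new medium lies in $\mathfrak M(D,R,2m)$, since \eqref{eq:NR} is stable under the small perturbation $G-I$. Let $\A$ now denote the operator of this new medium. The operator of $D_h$ pulls back to $\A+\T$, and $f,g$ are unchanged.

Let $\lambda=hz$ with $1\le z\le2$. By (c), $\A$ is invertible and $\|\A^{-1}\|\le Ch^{-m}$. Put
\[
F^0=\la\A^{-1}f,g\ra,\qquad\bE=\lambda^{-k}\A^{-1}f,\qquad\bE'=\lambda^{-k'}\A^{-1}g.
\]
By (d), $\bE-\Phi^*\bE_0$ and $\bE'-\Phi^*\bE_0'$ are $O(h)$ in $H(\curl)$ on a fixed collar of $\Gamma$. By Lemma~\ref{le:reg}, $\bE$ and $\bE'$ are uniformly piecewise smooth there. Pass to a sequence $h\to0$ along which $a_+$ converges and the exterior traces of $\bE,\bE'$ converge on $\supp\chi$, uniformly in $z$. Their limits $v(x),v'(x)$ are real, continuous and independent of $z$, and they satisfy $|v-p|\le\delta$ and $|v'-p'|\le\delta$.

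The Neumann series for $(\A+\T)^{-1}$ gives
\[
\lambda^{-k-k'}(F-F^0)=-\la\T\bE,\bE'\ra+\eta^2\la\A^{-1}\T_1\bE,\T_1\bE'\ra+O(\eta^3h^{-C_1}),
\]
where $C_1$ depends only on $m,k,k'$. We take $n\ge C_1$. The first term on the right is $O(\eta^2h^{-1})$. Indeed, $\la\T_1\bE,\bE'\ra=O(h^\infty)$, and the coefficients of $\T-\eta\T_1$ are $O(\eta^2h^{-2})$ on a layer of volume $O(h)$.

In the second term we insert \eqref{eq:grushin}. There $M^{-1}=O(h^{-m})$, while $\W^T\T_1\bE=O(h^\infty)$ by Lemmas~\ref{le:inv} and \ref{le:corr}. So \eqref{eq:param} and the bounds $\|\T_1\bE\|,\|\T_1\bE'\|\le Ch^{-1/2}$ give
\[
\la\A^{-1}\T_1\bE,\T_1\bE'\ra=a_+^{-1}\la L_\lambda^{-1}\G^T\T_1\bE,\G^T\T_1\bE'\ra+O(h^{-1}).
\]
Since $a_-=-a_++O(h)$, formula \eqref{eq:charge} becomes
\[
\G^T\T_1\bE=\frac{a_+\chi}h\sum_\pm e^{\pm i\psi/h}\big(\pm i\,\xi\cdot\bE_T-|\xi|E_\nu\big)+O_{H^{-1/2}}(h^{1/2}),
\]
and likewise for $\bE'$. The main term is $O_{H^{-1/2}}(h^{-1/2})$, so by \eqref{eq:L} the remainders contribute $O(h^{-1})$ to the pairing. For a smooth amplitude $b$ supported in $\supp\chi$ we have
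\[
L_{hz}\big(e^{\pm i\psi/h}b\big)=e^{\pm i\psi/h}(q+z|\xi|)\,b+O_{L^2}(h).
\]
By \eqref{eq:L}, $L_{hz}^{-1}$ therefore acts on such functions as division by $q+z|\xi|$, up to $O_{L^2}(h)$. In the pairing, the terms with phases $\pm2\psi/h$ are $O(h^\infty)$. Adding the other two terms, we obtain
\begin{equation}\label{eq:key}
F(hz)-F^0(hz)=h^\gamma z^{k+k'}\big(\mathcal Q(z)+o(1)\big),\qquad\gamma=2n+k+k'-2>0,
\end{equation}
uniformly for $1\le z\le2$. Here, with $a_+>0$ denoting the limiting value,
\[
\mathcal Q(z)=2a_+\int_\Gamma\chi^2\,\frac{\mathfrak w(x,\xi;v,v')}{q(x,\xi)+z|\xi|}\,dS .
\]
By (e), $\mathfrak w$ has a strict sign on $\{\chi\ne0\}$. So $\mathcal Q$ is the Stieltjes transform of a measure of one sign, whose support is the closure of the range of $q/|\xi|$ on $\{\chi\ne0\}$. This is a nondegenerate interval. By Stieltjes inversion, $\mathcal Q$ is \emph{not} rational.

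\smallskip\noindent\emph{Step 3: the left side of \eqref{eq:key} is almost rational.}
Put $\Delta=\det M$ and $P=\Delta\,(F-F^0)$. By \eqref{eq:grushin},
\[
P=\Delta F-\Delta\la\tA^{-1}f,g\ra-i\,(\operatorname{adj}M)\W^Tf\cdot\W^Tg .
\]
By (b) and Lemma~\ref{le:inv}, every derivative of $\Delta$ and of $P$ is bounded on $(0,\lambda_0]$, uniformly in $h$. Moreover $|\Delta(hz)|\ge ch^{mr}$ for $1\le z\le2$, since $M^{-1}=O(h^{-m})$.

Fix an integer $l>mr+\gamma$. Let $P_h(z)$ and $\Delta_h(z)$ be the Taylor polynomials of degree $l$ of $P(hz)$ and $\Delta(hz)$, so that the errors are $O(h^{l+1})$. Put $c_h=\max_{[1,2]}|\Delta_h|$. Then $c_h\ge c'h^{mr}$, and \eqref{eq:key} gives
\[
\frac{P_h(z)}{h^\gamma c_h}=\frac{\Delta_h(z)}{c_h}\,z^{k+k'}\mathcal Q(z)+o(1)\quad\text{uniformly on }[1,2].
\]
Along a subsequence, $\Delta_h/c_h$ converges to a nonzero polynomial. The left side then converges to a polynomial as well, because its degree is at most $l$. Hence $\mathcal Q$ is rational, contrary to Step 2.

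We take $\mathfrak G$ to be $\mathfrak G_1$ with all the sets $\mathfrak E$ removed.
\end{proof}

\section{Unique recovery results for the inverse problem}\label{sec:4}

We need two more lemmas. The first converts one passive measurement into the full active data.

\begin{lem}\label{le:active}
Let $D\in\mathfrak G$, and let $\Omega$ be a bounded smooth domain with $\overline\Omega\cap\Gamma=\emptyset$. Let two media adapted to $D$ agree outside $\Omega$. Suppose that they are constant in a component $\Omega'$ of $\RR^3\setminus(\overline\Omega\cup\Gamma)$ whose boundary is $\p\Omega\cup\Gamma$. Let $\bE_j(s)$ be the fields of two currents supported in $\Omega$. Assume that $\bE_1(s)=\bE_2(s)$ outside $\Omega$ for all $s>0$, and that this field is nonzero in $\Omega'$ for some $s>0$. Then $\Lambda_1^\Omega=\Lambda_2^\Omega$.
\end{lem}

\begin{proof}
Write $\A^{(j)}$ for the operator of the $j$-th medium, and put $f_j=-s\bJ_j(s)$. Let $\bW_0\in X$ be real and supported in a small neighborhood of $\p\Omega$. Let $\bW(s)\in\bW_0+H_0(\curl;\Omega)$ solve the homogeneous equation of the second medium in $\Omega$. At $s=-\kappa$ the symmetric operator $\nabla\cdot a_2\nabla$ on $H_0^1(\Omega)$ is Fredholm of index zero, by \eqref{eq:NR}. By Lemma~\ref{le:fred} and the analytic Fredholm theorem, $\bW$ is therefore meromorphic in the union of $\CC\setminus(-\infty,0]$ and a disc around $-\kappa$. Choose $l$ so that $(s+\kappa)^l\bW$ is holomorphic at $-\kappa$, and put
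\[
g=(s+\kappa)^l\A^{(2)}\bW .
\]
Then $g$ is a source, and it annihilates every field that vanishes outside $\Omega$. Hence, for $s>0$,
\[
\la(\A^{(1)})^{-1}f_1,g\ra=\la\bE_1,g\ra=\la\bE_2,g\ra=(s+\kappa)^l\la\bW,f_2\ra .
\]
By Lemma~\ref{le:fred} and Proposition~\ref{prop:exp}(i), this identity continues analytically through the upper half-plane to small $\lambda>0$. Its right side is holomorphic at $\lambda=0$. By the same continuation, $f_1$ is visible for the first medium, since otherwise $\bE_1(s)$ would vanish near $\Gamma$, and hence in $\Omega'$, for all $s>0$. So Proposition~\ref{prop:T} shows that $g$ is not visible for the first medium.

Continuing back to $s>0$, we find that $\bZ=(\A^{(1)})^{-1}\A^{(2)}\bW$ vanishes near $\Gamma$. In $\Omega'\cap B_R$ the difference $\bZ-\bW$ solves the homogeneous equation and vanishes near $\Gamma$, so it is zero. The identity $\A^{(1)}\bZ=\A^{(2)}\bW$ now shows that $\bZ$ solves the homogeneous equation of the first medium in $\Omega$, and that it has the same electric and magnetic tangential traces on $\p\Omega$ as $\bW$. Since $\bW_0$ is arbitrary, the impedance maps agree for $s>0$. They then agree as meromorphic functions.
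\end{proof}

\begin{lem}\label{le:source}
Let $\epsilon,\mu,\sigma\in C^1(\overline B)$, and let $\mathcal J=\bJ\delta(t)$ with $\nabla\cdot\bJ=0$. If $\nu\times\mathcal E$ and $\nu\times\mathcal H$ vanish on $\p B\times\RR$, then $\bJ=0$.
\end{lem}

\begin{proof}
Let $\|\cdot\|_*$ be the $L^2$ norm with weight $e^{\tau x_1^2/2}$, $\tau>0$. For compactly supported $\bF$ we have the Carleman estimate
\begin{equation}\label{eq:carl}
\tau\|\bF\|_*^2\le\|\nabla\times\bF\|_*^2+\|\nabla\cdot\bF\|_*^2 .
\end{equation}
Indeed, regard a real $\bF$ as a pure quaternion. The quaternionic Dirac operator maps it to $-\nabla\cdot\bF+\nabla\times\bF$. Up to a unit factor this operator is $\p_1+A'$, where $A'$ is symmetric and acts in $(x_2,x_3)$. Then \eqref{eq:carl} follows from
\[
\|(\p_1+A'-\tau x_1)v\|_{L^2}^2=\|\p_1v\|_{L^2}^2+\|(A'-\tau x_1)v\|_{L^2}^2+\tau\|v\|_{L^2}^2 .
\]

The pair $\bU(s)=(\bE,\bH)|_B$ equals $(s-A)^{-1}\bU_0$. Here $\bU_0=(-\bJ/\epsilon,0)$, and $A$ is the Maxwell generator in $B$ with perfectly conducting boundary, a bounded perturbation of a skew-adjoint operator. So for large $s_0$, $\bU$ is holomorphic and bounded in $|\operatorname{Re}s|\ge s_0$. By Lemma~\ref{le:fred} it is meromorphic in $|s|\ge s_0$. Both tangential traces vanish for all these $s$, by analytic continuation, and we extend $\bU$ by zero. Since $\nabla\cdot((s\epsilon+\sigma)\bE)=0$ and $\nabla\cdot(\mu\bH)=0$, estimate \eqref{eq:carl} gives
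\begin{equation}\label{eq:carl2}
\tau\|\bU(s)\|_*^2\le C\big(|s|^2\|\bU(s)\|_*^2+\|\bJ\|_*^2\big),\qquad|s|\ge s_0 .
\end{equation}
Taking $\tau=2C|s|^2$, we get $\|\bU(s)\|_{L^2}\le C'e^{C'|s|^2}$. So there are no poles in $|s|\ge s_0$. The Phragm\'en--Lindel\"of principle in the two remaining half-strips shows that $\bU$ is bounded near infinity. Since $s\bU(s)\to\bU_0$ as $s\to+\infty$, we have $\bU_0=\frac1{2\pi i}\oint_{|s|=2s_0}\bU\,ds$. Thus $\|\bJ\|_*\le C\max_{|s|=2s_0}\|\bU(s)\|_*$, with $C$ independent of $\tau$. Insert this in \eqref{eq:carl2} and take $\tau$ large. We get $\bU=0$ on the circle, and so $\bJ=0$.
\end{proof}

We also use the theorem of Caro and Zhou \cite[Thm.~1.1]{CZ}. It states that two media in $C^1(\overline B)$ coincide if they agree to first order on $\p B$ and have the same Cauchy data at one frequency $\omega>0$.

\begin{thm}\label{th:head}
Let $B$ belong to the residual set $\mathfrak G$, and let $\Sigma\subset\p B$ be nonempty and open. For $j=1,2$, let $(\epsilon_j,\mu_j,\sigma_j)$ be media that are vacuum outside $B$ and adapted to $B$, and let $\mathcal J_j$ be arbitrary currents. Suppose that
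\begin{equation}\label{eq:data}
\Pi_{\mathcal J_1,\epsilon_1,\mu_1,\sigma_1}=\Pi_{\mathcal J_2,\epsilon_2,\mu_2,\sigma_2}\not\equiv0 .
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)] The media agree near $\p B$, and $\Lambda_1^B=\Lambda_2^B$.
\item[(ii)] If both media are in $C^1(\overline B)$, then $(\epsilon_1,\mu_1,\sigma_1)=(\epsilon_2,\mu_2,\sigma_2)$.
\item[(iii)] If in addition $\mathcal J_j=\bJ_j\delta(t)$ and $\nabla\cdot\bJ_1=\nabla\cdot\bJ_2$, then $\bJ_1=\bJ_2$.
\end{enumerate}
\end{thm}

\begin{proof}
By unique continuation from $\Sigma$, the two fields agree outside $B$ for all $s>0$. They are nonzero there for all $s>0$ outside a discrete set. For such $s$, the identity
\[
s\int_{\RR^3\setminus B}\big(\epsilon_0|\bE_1|^2+\mu_0|\bH_1|^2\big)=\int_{\p B}\nu\cdot(\bE_1\times\bH_1)
\]
shows that neither $\nu\times\bE_1$ nor $\nu\times\bH_1$ vanishes identically on $\p B$. Near $\p B$ the pairs $(\bE_j,s\bH_j)$ solve \eqref{eq:loc} with positive constants. By Proposition~\ref{prop:S}(i), the two media have the same $\mu_c$ and the same $s\epsilon_c+\sigma_c$. Two values of $s$ show that all three constants agree.

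Choose a smooth convex domain $\Omega\Subset B$ that contains the spatial supports of the currents, and such that both media are constant in $\Omega'=B\setminus\overline\Omega$. By unique continuation the fields agree in $\Omega'$. They are nonzero there, because their traces on $\p B$ are nonzero. Lemma~\ref{le:active} with $D=B$ gives $\Lambda_1^\Omega=\Lambda_2^\Omega$. For $s>0$, a solution in $B$ for one medium can therefore be modified in $\Omega$ to give a solution for the other. This proves (i).

Part (ii) follows from (i) and the theorem of Caro and Zhou, applied at a frequency where neither impedance map has a pole. For (iii), apply Lemma~\ref{le:source} to $\bJ_1-\bJ_2$.
\end{proof}

In the second theorem the generic surface belongs to a separate, known object. The body itself is arbitrary.

\begin{thm}\label{th:probe}
Let $B$ be any bounded smooth domain with connected exterior. Let $D\in\mathfrak G$, with $\overline D\cap\overline B=\emptyset$, be filled with a homogeneous conductor $(\epsilon_c,\mu_c,\sigma_c)$, and define $\kappa$ by \eqref{eq:kappa}. Let the space outside $B\cup D$ be vacuum. For $j=1,2$, let $(\epsilon_j,\mu_j,\sigma_j)$ be bounded measurable media in $B$ with
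\[
\operatorname*{ess\,sup}_B\ \sigma_j/\epsilon_j<\kappa,
\]
and let $\mathcal J_j$ be arbitrary currents. If \eqref{eq:data} holds on a nonempty open set $\Sigma\subset\p B$, then $\Lambda_1^B=\Lambda_2^B$. If moreover the media are in $C^1(\overline B)$ and agree to first order on $\p B$, then they coincide, and assertion \textup{(iii)} of Theorem~\ref{th:head} holds.
\end{thm}

\begin{proof}
In $D$ we have $\sigma-\kappa\epsilon=\kappa\epsilon_0>0$. Outside $D$ this function is bounded above by a negative constant. So both media are adapted to $D$. By unique continuation the fields agree in the connected set $\Omega'=\RR^3\setminus(\overline B\cup\overline D)$, and then also in $D$. They are nonzero in $\Omega'$ for some $s>0$. Apply Lemma~\ref{le:active} with $\Omega=B$, and conclude as in Theorem~\ref{th:head}.
\end{proof}

The last theorem shows that some condition on the surface is necessary in Theorem~\ref{th:head}.

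\begin{thm}\label{th:ball}
Let $B$ be the unit ball and let $c>0$. There are two different media in $C^\infty(\overline B)$, equal to the same constants near $\p B$ and satisfying $\sigma_j=c\epsilon_j$, and two divergence-free fields $\bJ_j\in C_c^\infty(B)^3$, such that the currents $\bJ_j\delta(t)$ give the same nonzero measurement on $\p B$.
\end{thm}

\begin{proof}
In this proof $r=|x|$. Consider radial media with $\mu=\mu_c/p(r)$ and $\sigma=c\epsilon$ in $B$. Take $\bE=r^{-1}w(r)\,\hat x\times e$ and $\bJ=r^{-1}\jmath(r)\,\hat x\times e$ for a fixed vector $e\ne0$. In $B$, equation \eqref{eq:red} becomes
\begin{equation}\label{eq:ode}
\mu_c^{-1}\mathcal L_pw+s(s+c)\epsilon w=-s\jmath,\qquad\mathcal L_pw=-(pw')'+2pw/r^2 .
\end{equation}
Let $p-1\in C_c^\infty(\frac13,\frac23)$ be small. Let $y_1,y_2$ solve $\mathcal L_py=0$ and equal $r^2$ and $r^{-1}$, respectively, near $r=1$. Near $r=0$ we have $y_i=A_{i1}r^2+A_{i2}r^{-1}$. By Green's formula, the derivatives of $A_{12}$ and $A_{21}$ at $p=1$ in the direction $\dot p$ are nonzero multiples of $\int\dot p\,r^2dr$ and $\int\dot p\,r^{-4}dr$. These functionals are independent. The implicit function theorem, applied in a suitable three-dimensional space of functions $\dot p$, gives $p\not\equiv1$ close to $1$ with $A_{12}=A_{21}=0$.

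For this $p$ we have $y_1,y_2>0$ and $p(y_1'y_2-y_1y_2')=3$. Hence $\psi=(y_1/y_2)^{1/3}$ is a diffeomorphism of $[0,1]$, linear near $0$ and equal to the identity near $1$. The function $\alpha=y_2\psi$ is positive, constant near $0$, and equal to $1$ near $1$. For any $v$,
\[
\mathcal L_p\big(y_2\,v(\psi^3)\big)=-9y_2^{-1}\psi^2\psi'\,v''(\psi^3).
\]
Comparing this with the same identity for $p=1$, we obtain
\[
\mathcal L_p(\alpha\,w\circ\psi)=\frac{\psi'}\alpha\,(\mathcal L_1w)\circ\psi .
\]
Let the first medium be $(\epsilon_c,\mu_c,c\epsilon_c)$, and choose a nonzero real $\jmath_1\in C_c^\infty(0,1)$. Put
\[
\mu_2=\frac{\mu_c}p,\qquad\epsilon_2=\epsilon_c\frac{\psi'}{\alpha^2},\qquad\sigma_2=c\epsilon_2,\qquad\jmath_2=\frac{\psi'}\alpha\,\jmath_1\circ\psi .
\]
If $w_1$ solves \eqref{eq:ode} for the first configuration, then $w_2=\alpha\,w_1\circ\psi$ solves it for the second, and $w_2=w_1$ near $r=1$. So the two fields agree outside $B$ for all $s>0$. The common measurement is nonzero by Lemma~\ref{le:source}.
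\end{proof}

\begin{rem}
The remaining hypotheses are also of the right kind.

(a) The current must be restricted in time. Suppose that two media agree near $\p B$. Multiply the electric field of the first by a cutoff that equals $1$ outside $B$ and near $\p B$, and vanishes where the media differ. Define the magnetic field and the current of the second medium by \eqref{eq:max}. The data agree, but the new current has in general infinite duration.

(b) A material interface or a probe is needed. If the media are vacuum near $\p B$, apply the same construction to an outgoing dipole pulse whose vector potential has compact support in time at each point. The resulting current has finite duration, and its field never meets the inhomogeneity.

(c) The divergence condition in Theorem~\ref{th:head}(iii) cannot be dropped. If $\sigma/\epsilon=c$ on the support of $v\in C_c^\infty(B)$, then the current $\epsilon\nabla v\,\delta(t)$ generates $\mathcal E=-e^{-ct}\nabla v$ and $\mathcal H=0$ for $t>0$, and so it is invisible. For a general current, linearity shows that once the medium is known the data determine the current exactly up to an invisible one.
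\end{rem}

\begin{rem}
The $C^1$ hypothesis enters the recovery of the medium only through \cite{CZ}. Any other uniqueness theorem for the impedance map, such as the one for Lipschitz coefficients in \cite{Pi}, can be used in its place. Our argument is qualitative. It gives no stability estimate and no explicit member of $\mathfrak G$. We do not know whether, without a probe, convexity or the non-resonance condition can be removed from Theorem~\ref{th:head}.
\end{rem}

\end{document}
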